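# Polynomial Pass Semi-Streaming Lower Bounds for Approximating K-Cores and Degeneracy

Claude

*Autonomous unpublished manuscript*

## Abstract

One pass and $\tilde O(n/\varepsilon^2)$ space suffice to approximate the degeneracy of an $n$-vertex graph within a factor $1\pm\varepsilon$. For *exact* degeneracy, Assadi, Ghosh, Loff, Mittal, and Mukhopadhyay [CCC 2024] proved that $p$ passes require $\tilde\Omega(n^2/p^3)$ space, so semi-streaming algorithms need $\tilde\Omega(n^{1/3})$ passes. This leaves a question:

> *Does the need for polynomially many passes survive approximation, or can a few extra passes remove the factor $1/\varepsilon^2$ from the space?*

We show that it survives. Every $p$-pass $(1\pm\varepsilon)$-approximation needs $\tilde\Omega(\min\{n/(\varepsilon^2p),\,n^2/p^2\})$ space. Hence semi-streaming algorithms need $\tilde\Omega(\min\{1/\varepsilon^2,\sqrt n\})$ passes.

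The underlying communication bound is optimal up to polylogarithmic factors. Distinguishing degeneracy at most $k$ from at least $k+\lambda$ takes $\tilde\Theta(n\cdot\min\{k,k^3/\lambda^4\})$ bits for every number of rounds between $2$ and $n/k$.

We also show that the greedy minimum-degree ordering has semi-streaming pass complexity $\tilde\Theta(n)$.

## 1 Introduction

A semi-streaming algorithm [FKM+05] reads the edges of an $n$-vertex graph in one or more passes and keeps $\tilde O(n)$ bits. We study how many passes it needs to estimate the degeneracy. All graphs are simple and unweighted, and all streams are insertion-only. Algorithms may be randomized with error $1/3$. Tildes hide factors polylogarithmic in $n$.

### 1.1 Polynomial Pass Lower Bounds for Exact Problems

The *$k$-core* of a graph $G$ is its largest induced subgraph of minimum degree at least $k$. The *degeneracy* $\kappa(G)$ is the largest $k$ for which this subgraph is non-empty.

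Building on the hidden pointer chasing problem of Assadi, Chen, and Khanna [ACK19], Assadi et al. [AGL+24] proved that computing $\kappa(G)$ in $p$ passes takes $\tilde\Omega(n^2/p^3)$ space. They also gave a two-party protocol with $\tilde O(n)$ communication and many rounds. So a reduction that ignores the number of rounds cannot prove a polynomial pass bound.

To our knowledge, their $\tilde\Omega(n^{1/3})$ is the best published pass bound. It is also the one quoted by Blin et al. [BCF+26], who prove lower bounds for degeneracy in distributed networks.

### 1.2 Approximate $k$-Cores and Degeneracy in Graph Streams

Edge sampling gives one-pass $(1\pm\varepsilon)$-approximations in $\tilde O(n/\varepsilon^2)$ space, both for the degeneracy [FT16] and for all core numbers [ELM18]. Bera, Chakrabarti, and Ghosh [BCG20] showed that one pass with additive error $\lambda$ requires $\Omega(n^2/\lambda^2)$ space.

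The multi-pass instances of [AGL+24] have degeneracy $\Theta(n)$ and a gap of one, so they cover only $\varepsilon=O(1/n)$.

> **Motivating question.** *How many passes does a semi-streaming algorithm need at accuracy, say, $\varepsilon=n^{-0.1}$? Could $\mathrm{polylog}(n)$ passes, or at least $\tilde O(1/\varepsilon)$, be enough?*

### 1.3 Our Results

Our first result rules out both possibilities.

> **Result 1** (Formalized in Corollary 5.2). A $p$-pass algorithm for estimating the degeneracy needs space
>
> - $\tilde\Omega\big(\min\{n/(\varepsilon^2p),\ n^2/p^2\}\big)$ for relative error $\varepsilon\le 1/\mathrm{polylog}(n)$;
> - $\tilde\Omega\big(\min\{n^4/(p\lambda)^4,\ n^2/p^2\}\big)$ for additive error $\lambda$.
>
> Semi-streaming algorithms therefore need $\tilde\Omega(\min\{\varepsilon^{-2},\sqrt n\})$ and $\tilde\Omega(\min\{n^{3/4}/\lambda,\sqrt n\})$ passes, respectively.

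This strengthens the main theorem of [AGL+24] in two ways at once. The space bound is larger by a factor of $p$, and it tolerates additive error $\sqrt{n/p}$. In particular, $\tilde\Omega(\sqrt n)$ passes are needed already for a $(1\pm n^{-1/4})$-approximation. Moreover, up to polylogarithmic factors, the one-pass algorithms of [FT16, ELM18] minimize the product of passes and space among all algorithms with at most $\varepsilon^2n$ passes.

Result 1 comes from a tight communication bound.

> **Result 2** (Formalized in Theorems 5.1 and 6.1). Let $k\le n/2$ and $1\le\lambda\le k/\mathrm{polylog}(n)$. For every $2\le r\le n/k$, the $r$-round communication complexity of distinguishing $\kappa\le k$ from $\kappa\ge k+\lambda$ is
> $$\tilde\Theta\big(n\cdot\min\{k,\ k^3/\lambda^4\}\big).$$

The overview of [AGL+24] asks whether finding a degeneracy ordering needs nearly $n$ passes. The term has two meanings. In [BCG20] it is the *greedy* ordering, obtained by repeatedly deleting a vertex of minimum degree [MB83]. The formal definition in [AGL+24] allows any ordering in which every vertex has at most $\kappa(G)$ later neighbors. We answer the question for the first meaning.

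> **Result 3** (Formalized in Theorem 7.1). Finding a greedy ordering in $p$ passes needs $\Omega(n^2/p)$ space, however ties are broken. Its semi-streaming pass complexity is $\tilde\Theta(n)$.

**What remains open.** We do not determine the semi-streaming pass complexity of the exact value $\kappa(G)$, which lies between $\tilde\Omega(\sqrt n)$ and $O(n)$. Result 3 does not transfer to it, because that proof uses quadratic communication complexity. We prove tightness of the communication bound only for $r\le n/k$. We have not optimized the logarithmic factors.

## 2 Overview

As in [AGL+24], we make the peeling process follow a chain of pointers. The central case is degeneracy $\tilde O(t)$ and gap $\sqrt t$. Blowing up vertices gives the other cases.

### 2.1 Pointer Chasing

We use $L$ tables with $w$ entries each. We need saving a constant fraction of the $L$ rounds to cost $\Omega(Lw)$ bits. Random functions are unsuitable for this: their trajectories merge, so exploring from wrong starting points is useful. We use random permutations instead. A short argument handles query algorithms, and a round-preserving lifting theorem [CFK+21] transfers the bound to protocols.

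### 2.2 Reduction to Degeneracy

Peeling can evaluate monotone circuits, an idea due to Anderson and Mayr [AM84]. We need a circuit that looks up a table of $t^2$ bits using only $\tilde O(t)$ vertices. There are three obstacles.

1. *Every decision needs a margin of $\sqrt t$.* No single edge or vertex can carry a signal, and copying each signal $\sqrt t$ times would yield only $n/\varepsilon$. Instead, we store $t$ bits in one neighborhood as $t$ correlations of size about $\sqrt t$. Correlations at this scale also underlie lower bounds for cut sketches [ACK+16]. We apply the encoding twice, once for each half of the address, so the answer is a small bias among $\tilde O(t)$ vertices.

2. *Edges act in both directions.* Peeling a gate also lowers the degrees of its inputs. Gates of large fan-out therefore need much larger margins. We get these by choosing code bits that are parities of only $O(\log t)$ stored bits, and writing each parity as a sum of threshold gates.

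3. *The degeneracy must be $\tilde O(t)$, not $\Theta(n)$.* We spread the padding edges along a chain of small vertex blocks. The chain collapses exactly when the circuit accepts.

## 3 Preliminaries

### 3.1 Degeneracy and the Gap Problem

We use the standard fact that $\kappa(G)\le k$ if and only if the vertices can be ordered so that each has at most $k$ later neighbors [MB83].

**Fact 3.1.** *Replacing every vertex by $\beta$ non-adjacent copies, and every edge by a complete bipartite graph, multiplies $\kappa$ by $\beta$. Adding a vertex adjacent to all others increases $\kappa$ by one.*

*Proof.* For the lower bounds, apply the operation to a subgraph of minimum degree $\kappa$. For the upper bounds, take an optimal ordering. List copies consecutively in the first case, and put the new vertex last in the second. ∎

**Definition 3.2.** In $\mathsf{Gap}(n,k,\lambda)$, the edges of an $n$-vertex graph $G$ are partitioned between Alice and Bob. They must distinguish $\kappa(G)\le k$ from $\kappa(G)\ge k+\lambda$.

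Protocols use public coins and have error at most $1/3$. A round is one message, and the last message contains the answer. A $p$-pass algorithm with space $S$ gives a $2p$-round protocol with at most $2pS$ bits.

### 3.2 The Inner-Product Pointer Chasing Problem

Let $w=2^h$. In $\mathsf{PC}_{w,L}$, the input consists of tables $f_1,\dots,f_L:\{0,1\}^h\to\{0,1\}^h$. Set $z_0=0$ and $z_i=f_i(z_{i-1})$. The output is the first bit of $z_L$.

**Definition 3.3.** In $\mathsf{IPC}_{w,L,b}$, Alice holds vectors $A_i(z,j)\in\mathbb F_2^b$ and Bob holds vectors $B_i(z,j)\in\mathbb F_2^b$, for all $i\in[L]$, $z\in\{0,1\}^h$ and $j\in[h]$. They must compute $\mathsf{PC}_{w,L}$ on the tables given by
$$f_i(z)_j=\langle A_i(z,j),B_i(z,j)\rangle .$$

### 3.3 Round-Preserving Lifting

A *parallel decision tree* queries a set of input bits in each round. Its *depth* is the number of rounds, and its *query cost* is the worst-case total number of queries.

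We use the randomized simulation theorem of Chattopadhyay, Filmus, Koroth, Meir, and Pitassi. We state it for the inner product gadget, which has discrepancy at most $2^{-b/2}$.

**Proposition 3.4** ([CFK+21, Section 5]). *There is a constant $c_0$ with the following property. Let $F:\{0,1\}^m\to\{0,1\}$, with $m\ge2$ and $b\ge c_0\log m$. Suppose that an $r$-round protocol with $C\le 2bm$ bits computes*
$$F(\langle x_1,y_1\rangle,\dots,\langle x_m,y_m\rangle),$$
*where Alice holds the $x_i\in\mathbb F_2^b$ and Bob holds the $y_i\in\mathbb F_2^b$. Then $F$ has a randomized parallel decision tree of depth at most $c_0r$, query cost at most $c_0(C/b+1)$, and error at most $1/3+2^{-b/c_0}$.*

## 4 A Lower Bound for IPC

**Theorem 4.1.** *There is a constant $c_1\ge1$ such that, if $L\ge c_1r$ and $b\ge c_1\log(Lw)$, every $r$-round protocol for $\mathsf{IPC}_{w,L,b}$ communicates $\Omega(Lw)$ bits.*

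We first prove the query version.

**Lemma 4.2.** *A randomized parallel decision tree for $\mathsf{PC}_{w,L}$ with depth at most $L/2$ and error at most $2/5$ has query cost $Q\ge Lw/600$.*

*Proof.* Let $f_1,\dots,f_L$ be independent uniform permutations. Fix the coins so that the tree succeeds with probability at least $3/5$.

We give the tree extra information. A query to a bit reads its whole entry. If a round would bring the number of entries read in a table above $w/10$, the entire table is read in that round. At most $10Q$ entries are then read in total. Between rounds, every table is either fully read or has at least $0.9w$ unread entries.

Call the entries $(i,z_{i-1})$, for $i\in[L]$, the *path entries*. Condition on the answers received before some round, or at the end. Suppose some path entry is unread, and let $(j,z_{j-1})$ be the first one. The answers determine this entry.

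The permutations are still independent, and each is uniform subject to its read entries. So, even given all tables other than $f_j$, the pointer $z_j$ is uniform on at least $0.9w$ values. The later tables are bijections. Hence
$$\Pr[z_i=v\mid\text{answers}]\le\frac1{0.9w}\qquad\text{for all } i\ge j\text{ and all }v. \tag{1}$$

Call a path entry *lucky* if it is read in a round that began with an earlier path entry unread. By (1), each entry read is a lucky path entry with conditional probability at most $1/(0.9w)$. So the expected number of lucky entries is at most $10Q/(0.9w)$.

Each round reads at most one path entry that is not lucky. Reading the whole path therefore takes at least $L/2$ lucky entries. By Markov's inequality, this has probability at most $23Q/(Lw)$.

If some path entry is unread at the end, then (1) with $i=L$ shows that the answer is correct with conditional probability at most $5/9$. Thus $3/5\le 5/9+23Q/(Lw)$, which gives the claim. ∎

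*Proof of Theorem 4.1.* Let the protocol use $C$ bits, and put $m=Lwh\le(Lw)^2$. If $C>2bm$, we are done. Otherwise, for large enough $c_1$, Proposition 3.4 gives a tree of depth at most $L/2$ and error at most $2/5$. Lemma 4.2 yields $c_0(C/b+1)\ge Lw/600$. Taking $c_1\ge1200c_0$ gives $C/b\ge Lw/(1200c_0)$. ∎

## 5 Reduction From IPC to Gap Degeneracy

This section proves the main theorem.

**Theorem 5.1.** *There is a constant $c$ such that the following holds for all large $n$. Let $k\le n/2$, $r$ and $\lambda$ be positive integers, and put $d=\min\{k,n/r\}$. If $\lambda\le d/(c\log^6n)$, then every $r$-round protocol for $\mathsf{Gap}(n,k,\lambda)$ communicates*
$$\Omega\!\left(\frac{n\cdot\min\{d,\ d^3/\lambda^4\}}{\log^{24}n}\right)\text{ bits.}$$

**Corollary 5.2.** *Suppose that a $p$-pass algorithm with space $S$ estimates $\kappa(G)$.*

1. *If its relative error is at most $\varepsilon$, where $0<\varepsilon\le1/\log^7n$, then $S=\tilde\Omega(\min\{n/(\varepsilon^2p),\,n^2/p^2\})$.*
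2. *If its additive error is at most an integer $\lambda\ge1$, then $S=\tilde\Omega(\min\{n^4/(p\lambda)^4,\,n^2/p^2\})$.*

The same bounds hold for estimating all core numbers, since their maximum is $\kappa(G)$. The semi-streaming pass bounds also hold for finding an ordering with at most $(1+\varepsilon)\kappa$, or $\kappa+\lambda$, later neighbors per vertex. Indeed, one more pass computes the largest number of later neighbors.

### 5.1 From Robust Circuits to Graphs

A *circuit* is a directed acyclic graph without parallel wires, with an integer threshold $\theta_v$ at each gate $v$. A gate is *active* if at least $\theta_v$ of its in-neighbors are active. There are no separate inputs; a gate with $\theta_v\le0$ is always active.

**Definition 5.3.** A gate $v$ is *$\mu$-safe* if it is active, or if it has at most $\theta_v-\mu$ active neighbors, counting in-neighbors and out-neighbors together. A circuit is *$\mu$-robust* if all its gates are $\mu$-safe.

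**Lemma 5.4.** *Consider a $\mu$-robust circuit with $s$ gates, each incident to at most $\Delta$ wires, where $1\le\mu\le\Delta$. Let $O$ be a set of $\mu$ gates, and put $k_0=3(\Delta+1)$. There is a graph $G$ on $O(s+\Delta)$ vertices such that:*

- *if all of $O$ is active, then $\kappa(G)\le k_0$;*
- *if all of $O$ is inactive, then $\kappa(G)\ge k_0+\mu$.*

*The vertices of $G$ are the gates and some anchor vertices. Given the gate set, $O$ and $\Delta$, the edges between anchors are fixed, and the edges at a gate depend only on its wires and threshold.*

*Proof.* Move each threshold to the nearest value in $[0,\Delta+\mu]$. This preserves activity and safety. Put $q=\Delta+1$, so that $k_0=3q$, and put $m=3\lceil s/q\rceil$.

**Construction.** Turn each wire into an edge. Add anchor blocks $K_0,\dots,K_m$ with $2q$ vertices each, and add the following edges.

- Join consecutive blocks completely.
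- Split $K_0$ into two equal halves and join them completely.
- Make $K_m$ a clique.
- Join $O$ completely to $K_0$.

Each gate now has degree at most $\Delta+2q\le k_0$. Partition the gates into $m/3$ groups of size at most $q$, and give each group its own three blocks among $K_1,\dots,K_m$. Join each gate $v$ to an initial segment of its $6q$ anchors, so that its degree becomes exactly $k_0+\theta_v$. This is possible because $k_0+\theta_v\le 6q$. Every anchor outside $K_0$ is adjacent to at most $q$ gates. The graph has at most $7s+8q$ vertices.

**If $O$ is active.** List the active gates in topological order, then $K_0,\dots,K_m$, and then the inactive gates.

- An active gate $v$ has at least $\theta_v$ earlier neighbors, so at most $k_0$ later ones.
- A vertex of $K_0$ has at most $q+2q$ later neighbors, since $O$ comes earlier.
- Any other anchor has at most $2q$ later anchor neighbors and at most $q$ gate neighbors.
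- An inactive gate has at most $\Delta$ later neighbors.

Thus $\kappa(G)\le k_0$.

**If $O$ is inactive.** Consider the subgraph induced by all anchors and all inactive gates. By safety, each gate $v$ in it has degree at least $k_0+\theta_v-(\theta_v-\mu)=k_0+\mu$. Vertices of $K_0$ have degree $3q+\mu$. All other anchors have degree at least $4q-1\ge k_0+\mu$. Thus $\kappa(G)\ge k_0+\mu$. ∎

### 5.2 Construction of the Gadgets

Fix $t=2^a$ with $a\ge2$ even, and set
$$\mu=\sqrt t,\qquad N=1024\,at,\qquad \Lambda=\frac{N}{2\sqrt t}=512\,a\sqrt t .$$
From now on, "safe" means $\mu$-safe. We also use a multiple $M\ge\Lambda$ of $8$, chosen in Section 5.3.

Identify the field $\mathbb F_t$ with $\mathbb F_2^a$, and write $E(x)=(x,x^3)\in\mathbb F_2^{2a}$. The next lemma is a Boolean form of Kashin's representation [Kas77, LV10]. It is proved in Appendix A.

**Lemma 5.5.** *There are $\mathbb F_2$-linear forms $\ell_1,\dots,\ell_N$ on $\mathbb F_2^{2a}$ such that the functions $\phi_i(x)=\ell_i(E(x))$ have the following property. For every $g:\mathbb F_t\to\{0,1\}$ there is $\alpha\in\{0,1\}^N$, called an encoding of $g$, such that for all $x$,*
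$$\Big|\,\#\{i:\alpha_i\oplus\phi_i(x)=1\}-\tfrac{N-\Lambda}{2}-\Lambda\, g(x)\Big|\le\Lambda/8 .$$

Complementing every bit of an encoding of $g$ gives an encoding of $1-g$.

A set $U$ of gates *carries* a bit $\xi$ with *strength* $\Gamma$ if the number of active gates in $U$ is within $\Gamma/8$ of $o+\Gamma\xi$. The *offset* $o$ is an integer known when the gadget is built; it does not depend on the bits being processed. The set carries $\xi$ *exactly* if the number equals $o+\Gamma\xi$. A gate *reads* $U$ if its set of in-neighbors is $U$.

**Registers.** A register has two rails, numbered $0$ and $1$. Each rail consists of:

- a *head* of $\mu$ gates, all with the same in-neighbors and threshold;
- a *buffer* of $M$ gates, each reading the head with threshold $\mu$;
- a *port* of $M$ gates, each reading the buffer with threshold $M$.

Only port gates have wires leaving the register. The register *holds* $\xi$ if head $\xi$ is active and each gate $v$ of the other head has at most $\theta_v-\mu$ active in-neighbors. In that case rail $\xi$ is entirely active and the other rail is entirely inactive. So any $\Gamma$ gates of port $1$ carry $\xi$ exactly with strength $\Gamma$, and any $\Gamma$ gates of port $0$ carry $1-\xi$ in the same way.

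**Claim 5.6.** *If a register holds a bit and its port gates have out-degree at most $M-\mu$, then all its gates are safe.*

*Proof.* Consider the inactive rail. Its head gates have no active out-neighbors, so they are safe by the definition of holding. Its buffer gates have no active neighbors. Its port gates have no active in-neighbors and at most $M-\mu$ active out-neighbors. ∎

**Boolean operations.** To hold a constant, give the two heads no in-neighbors and thresholds $0$ and $\mu$. To hold the NAND of two registers, wire the heads as follows.

- Head $0$ reads $\mu$ gates from port $1$ of each input, with threshold $2\mu$.
- Head $1$ reads $\mu$ gates from port $0$ of each input, with threshold $\mu$.

Thus any fan-in-two Boolean circuit can be evaluated with $O(1)$ registers per gate. Registers are large, so we can afford only polylogarithmically many per pointer. The next two gadgets avoid them internally.

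**Parity gadgets.** We use the classical expression of parity as a sum of threshold gates.

**Claim 5.7.** *Let $\Gamma$ be a multiple of $8$. For $i\in[m]$, let $U_i$ carry $\xi_i$ and let $\bar U_i$ carry $1-\xi_i$, with strength $\Gamma$. Suppose that these sets are disjoint, and that they carry their bits exactly for all but at most one $i$. Then we can add $2m$ gates, partitioned into $X^0$ and $X^1$, such that $X^e$ carries $e\oplus\xi_1\oplus\dots\oplus\xi_m$ exactly with strength $1$. Each new gate is safe if its out-degree is at most $\Gamma/2-\mu$.*

*Proof.* Let $\sigma=\sum_i\xi_i$. For known offsets $o$ and $\bar o$, the active counts of $U=\bigcup_i U_i$ and $\bar U=\bigcup_i\bar U_i$ are within $\Gamma/8$ of $o+\Gamma\sigma$ and $\bar o+\Gamma(m-\sigma)$, respectively. For each $s\in[m]$, add:

- a gate $v_s$ reading $U$ with threshold $o+\Gamma s-\Gamma/8$;
- a gate $\bar v_s$ reading $\bar U$ with threshold $\bar o+\Gamma(m-s+1)-\Gamma/8$.

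Then $v_s$ is active exactly when $\sigma\ge s$, and $\bar v_s$ is active exactly when $\sigma<s$. An inactive gate misses its threshold by at least $3\Gamma/4$, which gives safety.

Let $X^0$ consist of the $v_s$ with $s$ odd and the $\bar v_s$ with $s$ even. Its active count is
$$\lceil\sigma/2\rceil+\lfloor m/2\rfloor-\lfloor\sigma/2\rfloor=\lfloor m/2\rfloor+(\sigma\bmod2).$$
The other $m$ gates form $X^1$, whose active count is $m$ minus this number. ∎

**Lookup gadgets.** This is the main step.

**Lemma 5.8.** *Let $f:\mathbb F_t\times\mathbb F_t\to\{0,1\}$, and suppose that $4a$ distinct registers hold the bits of $E(x)$ and $E(y)$. Without knowing $x$ or $y$, we can add $O(a^2t)$ parity gates and one register that holds $f(x,y)$.*

*The parity gates are safe if their number is at most $M/2-\mu$. Only the thresholds of parity gates, and the wires between two parity gates, depend on $f$.*

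*Proof.* For each $x'\in\mathbb F_t$, let $\gamma(x')\in\{0,1\}^N$ encode the function $y'\mapsto f(x',y')$. For each $j\in[N]$, let $\alpha^j\in\{0,1\}^N$ encode the function $x'\mapsto\gamma_j(x')$.

*First level.* Each $\phi_i(x)$ is a parity of at most $2a$ bits of $E(x)$. Apply Claim 5.7 to the full ports of these bits, with strength $M$. We obtain sets $R_i^e$ that carry $e\oplus\phi_i(x)$ exactly with strength $1$. By Lemma 5.5, the set
$$U_j^e=\bigcup_{i\in[N]}R_i^{\,e\oplus\alpha^j_i}$$
carries $e\oplus\gamma_j(x)$ with strength $\Lambda$. The sets $U_j^0$ and $U_j^1$ are disjoint.

*Second level.* For each $j$, apply Claim 5.7 with strength $\Lambda$ to $\gamma_j(x)$ and to the bits of $E(y)$ that occur in $\phi_j(y)$. For $\gamma_j(x)$, use $U_j^0$ and $U_j^1$. For each other bit, use $\Lambda$ gates from each of its ports. Only the first bit is carried inexactly. We obtain sets $C_j^e$ that carry $e\oplus\gamma_j(x)\oplus\phi_j(y)$ exactly with strength $1$. By Lemma 5.5 again, the set
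$$C^e=\bigcup_{j\in[N]}C_j^e$$
carries $e\oplus f(x,y)$ with strength $\Lambda$. Its offset $o_e$ does not depend on $f$.

*Output.* Head $1-e$ of the new register reads $C^e$ with threshold $o_e+7\Lambda/8$. It is active if $f(x,y)=1-e$. Otherwise it misses its threshold by at least $3\Lambda/4\ge\mu$. So the register holds $f(x,y)$.

*Size and safety.* There are at most $(8a+2)N=O(a^2t)$ parity gates. A first-level gate was built with strength $M$ and feeds only second-level gates, so it is safe under the stated condition. A second-level gate was built with strength $\Lambda$ and feeds a single head. Its out-degree is $\mu\le\Lambda/2-\mu$, so it is safe too.

Finally, $f$ affects only the wires from the first level to the second and the second-level thresholds. ∎

### 5.3 Completing the Reduction

**Lemma 5.9.** *Let $t=2^a$ with $a\ge2$ even, and let $b\ge a$ and $L\ge1$. There are $n_0=O(Ltb^6)$ and $k_0=O(tb^6)$ such that $\mathsf{IPC}_{t^2,L,b}$ reduces, without communication, to $\mathsf{Gap}(n_0,k_0,\sqrt t)$.*

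*Proof.* View a pointer as a pair $(x,y)\in\mathbb F_t\times\mathbb F_t$, so that $h=2a$. Stage $0$ consists of constant registers holding $z_0$. For $i\in[L]$, stage $i$ starts from the registers holding $z_{i-1}=(x,y)$ and does the following.

1. It computes $E(x)$ and $E(y)$ by a Boolean circuit of size $O(a^2)$.
2. For every $j\in[h]$, it retrieves each bit of $A_i(z_{i-1},j)$ and of $B_i(z_{i-1},j)$ with a separate lookup gadget. This takes $4ab$ gadgets.
3. It computes the $h$ inner products by a Boolean circuit of size $O(ab)$. The resulting registers hold $z_i$.

A stage has $O(b^2)$ registers and $O(b^4t)$ parity gates. Let $W=O(b^4t)$ bound the number of head gates and parity gates in any two consecutive stages. This number does not depend on $M$. Choose $M$ to be the least multiple of $8$ with $M\ge2W+2\mu+\Lambda$.

Every port gate has out-degree at most $W$. By Claim 5.6 and Lemma 5.8, the circuit is $\mu$-robust. Each stage has $O(b^2M)=O(b^6t)$ gates. Wires stay within a stage or join consecutive stages, so we may fix an input-independent degree bound $\Delta=O(b^6t)$.

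Apply Lemma 5.4, taking $O$ to be head $1$ of the register holding the first bit of $z_L$. The resulting graph has $\kappa\le k_0$ if this bit is $1$, and $\kappa\ge k_0+\sqrt t$ otherwise.

Alice takes all edges incident to the parity gates of the lookups into her tables. She knows the wires and thresholds of these gates, so she can construct those edges. The wires and thresholds of all other gates are independent of her input, so Bob can construct all remaining edges. ∎

*Proof of Theorem 5.1.* Put $b=\lceil3c_1\log n\rceil$. Choose $P=\Theta(\log^6n)$ so that Lemma 5.9 gives $n_0\le PLt$ and $k_0\le Pt$. Put $D=d/(8c_1P)$. For large enough $c$, the hypothesis implies $4\lambda\le D$.

Let $t$ be the largest power of $4$ not exceeding $\min\{D,D^2/\lambda^2\}$, so $t\ge4$. Set
$$\beta=\lceil\lambda/\sqrt t\,\rceil,\qquad L=\lceil c_1n/d\rceil .$$
Then $\beta t\le\lambda\sqrt t+t\le2D$ and $L\le 2c_1n/d$. Hence
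$$\beta n_0\le\beta PLt\le n/2,\qquad \beta k_0\le 2DP\le k,\qquad \beta\sqrt t\ge\lambda .$$

Blow up the graph of Lemma 5.9 by the factor $\beta$. Add $k-\beta k_0\le n/2$ universal vertices, one at a time, and then isolated vertices until there are $n$ vertices. By Fact 3.1, the result is an instance of $\mathsf{Gap}(n,k,\lambda)$ with the same answer.

We have $L\ge c_1r$. Also $Lt^2\le n^3$, so $b\ge c_1\log(Lt^2)$. Theorem 4.1 now gives the lower bound
$$\Omega(Lt^2)=\Omega\Big(\frac nd\min\{D^2,\ D^4/\lambda^4\}\Big)=\Omega\Big(\frac{n\min\{d,\ d^3/\lambda^4\}}{P^4}\Big).\qquad∎$$

*Proof of Corollary 5.2.* We use Theorem 5.1 with $r=2p$. Both choices of $k$ below give $d=k$.

For part 1, take $k=\lfloor\min\{\varepsilon^{-2},n/(2p)\}\rfloor$ and gap $\lceil4\sqrt k\rceil$. The gap exceeds $3\varepsilon k$, so the estimate distinguishes the two cases. The theorem gives $2pS=\tilde\Omega(nk)$.

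For part 2, take $k=\lfloor n/(2p)\rfloor$ and gap $3\lambda$. The theorem gives $2pS=\tilde\Omega(n\min\{k,k^3/\lambda^4\})$.

The hypotheses of the theorem can fail only if $n/p$ (in part 1) or $n/(p\lambda)$ (in part 2) is at most polylogarithmic. The claimed bound is then trivial. ∎

## 6 A Matching Upper Bound

**Theorem 6.1.** *For $1\le\lambda\le k$, a one-pass algorithm distinguishes $\kappa\le k$ from $\kappa\ge k+\lambda$ in space $\tilde O(n\min\{k,k^3/\lambda^4\})$.*

The algorithm samples vertices. In effect, it keeps one class of the random vertex partition used in [BCG20].

*Proof.* Put $\rho=\min\{1,\,32k\ln n/\lambda^2\}$ and $\tau=\rho(k+\lambda/2)$. Note that $\tau\ge1$. Include each vertex in a set $V'$ independently with probability $\rho$. Give up if $|V'|>10\rho n$, which has probability at most $1/10$.

The algorithm answers "large" exactly when $\kappa(G[V'])>\tau$. To decide this, it stores the edges of $G[V']$. It stops if there are more than $\tau|V'|$ of them, since this already implies $\kappa(G[V'])>\tau$. The space is $O(\rho^2nk\log n)$, as claimed. If $\rho=1$, the answer is correct, so assume $\rho<1$.

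If $\kappa(G)\le k$, fix an ordering with at most $k$ later neighbors per vertex. By the Chernoff bound, a given vertex has more than $\tau$ later neighbors in $V'$ with probability at most $e^{-\rho\lambda^2/(12k)}\le n^{-2}$. If this happens to no vertex, then $\kappa(G[V'])\le\tau$.

If $\kappa(G)\ge k+\lambda$, let $H$ be the $(k+\lambda)$-core. A given vertex of $H$ has at most $\tau$ neighbors in $V(H)\cap V'$ with probability at most $e^{-\rho\lambda^2/(16k)}= n^{-2}$. If this happens to no vertex, then $V(H)\cap V'$ is non-empty and induces minimum degree greater than $\tau$.

A union bound over the vertices finishes both cases. ∎

For $r\le n/k$, Theorem 5.1 has $d=k$. Together with Theorem 6.1, this proves Result 2.

## 7 An Optimal Pass Bound for the Greedy Ordering

An ordering $v_1,\dots,v_n$ is *greedy* if each $v_i$ has minimum degree in $G[\{v_i,\dots,v_n\}]$. One can be found in $n$ passes and $O(n\log n)$ space, by recomputing the degrees after each deletion.

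**Theorem 7.1.** *Finding a greedy ordering takes $\Omega(n^2)$ bits of communication, with any number of rounds. Hence $p$-pass algorithms need $\Omega(n^2/p)$ space.*

*Proof.* Let $m=\lfloor n/23\rfloor$. Alice has $A\in\{0,1\}^{m\times m}$ and Bob has $B\in\{0,1\}^{m\times m}$. Deciding whether $A_{ij}=B_{ij}=1$ for some $(i,j)$ is set disjointness, which takes $\Omega(m^2)$ bits [KS92, Raz92].

**Construction.** The graph has three parts:

- vertices $u_1,\dots,u_m$;
- a clique on $8m$ vertices, split into groups $T_1,\dots,T_{2m}$ of size four;
- a clique $Z$ on the remaining vertices, of which there are at least $14m$.

In each group, Alice owns two vertices and Bob owns two. Alice joins her vertices in $T_{2i-1}$ to every $u_j$ with $A_{ij}=1$, and her vertices in $T_{2i}$ to every $u_j$ with $A_{ij}=0$. Bob does the same with $B$. So each $u_j$ has exactly four neighbors in $T_{2i-1}\cup T_{2i}$.

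So far, each $u_j$ has degree $4m$ and each group vertex has degree less than $9m$. Add edges to $Z$ so that each $u_j$ has degree $9m+1$ and each vertex of $T_g$ has degree $9m+2(g-1)$. Each group vertex is padded by its owner. The padding of the $u_j$ does not depend on the input.

**Analysis.** Suppose that exactly $T_1,\dots,T_{g-1}$ have been deleted, and put $\delta=9m-2(g-1)$. The vertices of $T_g$ have degree $\delta$. Vertices of later groups and of $Z$ have larger degree. The degree of $u_j$ is
$$\begin{cases}\delta+1&\text{if }g=2i-1,\\ \delta+3-2(A_{ij}+B_{ij})&\text{if }g=2i.\end{cases}$$

If $g=2i$ and the $i$-th rows of $A$ and $B$ intersect, then some $u_j$ is deleted next. Otherwise, the vertices of $T_g$ have strictly smaller degree than all others. Deleting one of them lowers the degrees in $T_g$ by one and every other degree by at most one. So the next four deletions are exactly $T_g$. (The same observation is used for triples in [AGL+24].)

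By induction, some $u_j$ is among the first $8m$ vertices of a greedy ordering if and only if $A$ and $B$ intersect. ∎

## A Proof of Lemma 5.5

For a linear form $\ell$ on $\mathbb F_2^{2a}$, let $\chi_\ell\in\{\pm1\}^t$ have coordinates $\chi_\ell(x)=(-1)^{\ell(E(x))}$.

**Moments.** We use the familiar property of BCH codes that $E(x_1)+\dots+E(x_4)=0$ only if the $x_i$ are equal in pairs. To see this, put $s=x_1+x_2=x_3+x_4$. The case $s=0$ is immediate. Otherwise, the identity $x_1^3+x_2^3=s^3+sx_1x_2$ gives $x_1x_2=x_3x_4$. Then $\{x_1,x_2\}$ and $\{x_3,x_4\}$ are the roots of the same quadratic.

Let $u\in\mathbb R^t$ be a unit vector, let $\ell$ be uniformly random, and put $Y_u=\langle u,\chi_\ell\rangle$. Since $E$ is injective, $\mathbb E Y_u^2=1$. By the property above, $\mathbb E Y_u^4\le3$. Hölder's inequality $\mathbb E Y_u^2\le(\mathbb E|Y_u|)^{2/3}(\mathbb E Y_u^4)^{1/3}$ then gives $\mathbb E|Y_u|\ge1/\sqrt3$.

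**Choosing the forms.** Sample $\ell_1,\dots,\ell_N$ independently and write $\chi_i=\chi_{\ell_i}$. Let $\eta_1,\dots,\eta_N$ be independent uniform signs. The contraction principle [LT91, Chapter 4] states that, for every bounded $T\subseteq\mathbb R^N$,
$$\mathbb E\sup_{v\in T}\sum_i\eta_i|v_i|\le\mathbb E\sup_{v\in T}\sum_i\eta_iv_i .$$
Symmetrization followed by contraction gives
$$\begin{aligned}
\mathbb E\sup_{\|u\|_2=1}\Big(\mathbb E|Y_u|-\frac1N\sum_i|\langle u,\chi_i\rangle|\Big)
&\le\frac2N\,\mathbb E\sup_{\|u\|_2=1}\sum_i\eta_i|\langle u,\chi_i\rangle|\\
&\le\frac2N\,\mathbb E\Big\|\sum_i\eta_i\chi_i\Big\|_2\le2\sqrt{t/N}\le\frac1{16}.
\end{aligned}$$
Since $1/\sqrt3-1/16>1/2$, we can fix the forms so that, for all $u\in\mathbb R^t$,
$$\sum_i|\langle u,\chi_i\rangle|\ \ge\ \frac N2\|u\|_2\ \ge\ \Lambda\|u\|_1 .$$
The left side is the support function of the compact convex set $\{\sum_i\omega_i\chi_i:\omega\in[-1,1]^N\}$. The right side is the support function of the cube $[-\Lambda,\Lambda]^t$. Hence the first set contains the cube.

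**Rounding.** Given $g$, choose $\omega\in[-1,1]^N$ with $\sum_i\omega_i\chi_i(x)=\Lambda(-1)^{g(x)}$ for all $x$. Choose independent bits $\alpha_i$ with $\mathbb E(-1)^{\alpha_i}=\omega_i$. By Hoeffding's inequality, for each $x$,
$$\Pr\Big[\Big|\sum_i(-1)^{\alpha_i\oplus\phi_i(x)}-\Lambda(-1)^{g(x)}\Big|>\frac\Lambda4\Big]\le2e^{-\Lambda^2/(32N)}=2e^{-8a}.$$
As $2te^{-8a}<1$, some $\alpha$ avoids all $t$ of these events. Finally, the sum equals $N-2\,\#\{i:\alpha_i\oplus\phi_i(x)=1\}$, and $(-1)^{g(x)}=1-2g(x)$. Dividing by two gives the lemma. ∎
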